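\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\bp}{\mathbf p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{The critical curve of activated random walks\\ on regular trees is smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on every regular tree of degree at least three, the critical density of activated random walks is an infinitely differentiable function of the deactivation rate, with strictly positive derivative. This answers for trees the question of differentiability raised by Taggi (2020). There is no restriction on the deactivation rate and the proof uses no small parameter. We describe the system seen from a pivotal particle by a Markov chain which runs along a geodesic, and we show that this chain forgets its initial state exponentially fast. The question remains open on $\mathbb Z^d$.
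\end{abstract}

\section{Introduction}
In the activated random walk model (ARW), particles on a graph are either active or asleep. Active particles perform independent simple random walks with jump rate one. An active particle which is alone at its vertex falls asleep at rate $\lambda\in(0,\infty)$, and it stays at rest until another particle reaches that vertex. Initially all particles are active, and their numbers at the vertices are independent Poisson variables of mean $\mu$. The system \emph{fixates} if each vertex is visited finitely often. On a unimodular transitive graph there is a \emph{critical density} $\mu_c(\lambda)$ such that fixation has probability one for $\mu<\mu_c(\lambda)$ and probability zero for $\mu>\mu_c(\lambda)$ \cite{RS,RT}.

Most of what is known about the curve $\lambda\mapsto\mu_c(\lambda)$ concerns its position. It lies above $\lambda/(1+\lambda)$ on all transitive graphs \cite{ST}, and below one on regular trees \cite{ST} and on $\mathbb Z^d$ \cite{AFG}. Its asymptotics on $\mathbb Z^d$ for large $d$ and for extreme values of $\lambda$ were studied in \cite{JKM,KM}. On $\mathbb Z$ it coincides with the stationary density of the driven-dissipative model \cite{HJJ,F}.

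Less is known about its regularity. Taggi \cite{T} adapted the essential enhancements of Aizenman and Grimmett \cite{AG} to show that $\mu_c$ is continuous, with slope at most $1/(\lambda(1+\lambda))$. He asked whether $\mu_c$ is strictly increasing and whether it is differentiable. We know of no published proof of differentiability except for directed walks, where $\mu_c=\lambda/(1+\lambda)$ \cite{CRS}. The two basic examples in \cite{T} are $\mathbb Z^d$ and the regular tree. Our main theorem answers both questions for the second one.

\begin{theorem}\label{thm:main}
Consider ARW on the regular tree of degree $d\ge3$. There is a function $\rho\in C^\infty([0,1])$, with $\rho(0)=0$, $\rho(1)=1$ and $\rho'>0$ on $[0,1]$, such that
\[
\mu_c(\lambda)=\rho\Big(\frac{\lambda}{1+\lambda}\Big)\qquad\text{for all }\lambda\in(0,\infty).
\]
Moreover, $\rho'(0)=\frac{d-1}{d-2}$ and $\rho'(1)=\frac{d-2}{d-1}$.
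\end{theorem}

\subsection{Approximation by dissipative systems}
We obtain $\rho$ as a limit of stationary densities. Remove a vertex $o$ from the tree and let $B$ be one of the components. Put one active particle at each vertex of $B$, kill a particle with probability $\kappa>0$ at each of its jumps, and absorb the particles which reach $o$. Let $A(\mathbf 1)$ be the number of absorbed particles, and let $H$ be the mean that this number would have if no particle could sleep. Writing $p=\lambda/(1+\lambda)$, set
\begin{equation}\label{eq:rhok}
\rho_\kappa(p):=1-\frac{\E A(\mathbf 1)}{H}.
\end{equation}
Stabilising one active particle per vertex samples the stationary state of driven-dissipative ARW \cite{LL}. Thus $\rho_\kappa$ is a stationary density in which each vertex is weighted by its chance of sending a walk to $o$, and the next theorem is a form of the density conjecture.

\begin{theorem}\label{thm:approx}
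As $\kappa\downarrow0$, the functions $\rho_\kappa$ converge to $\rho$ in $C^k([0,1])$ for every $k$.
\end{theorem}

\subsection{Proof method: the system seen from a pivotal particle}
In Taggi's approach, the slope of the critical curve is governed by the ratio between the numbers of pivotal sleep instructions and of pivotal particles. Enhancement arguments bound this ratio. For differentiability one needs it to converge, although the system is critical and the effect of a local change is felt at all distances.

Our proof has four steps. In the \emph{first step} we express the effect on $o$ of the sleep instructions at a vertex $x$ through a Markov chain indexed by the geodesic from $o$ to $x$. Its state records how the part of the tree already crossed responded to the particles which preceded a pivotal one. In the \emph{second step} we couple two copies of this chain. Once they agree on a long window, the window tends to grow geometrically. It follows that the contribution of the $R$th layer of the tree to \eqref{eq:rhok} converges exponentially fast in $R$. In the \emph{third step} we bound the higher derivatives of these contributions, and interpolation gives convergence in every $C^k$ norm. In the \emph{fourth step} we identify the limit with $\mu_c$ by a differential inequality.

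Several ingredients come from earlier work. Lemma \ref{lem:walk} is the argument of Levine and Liang \cite{LL}, together with its one-sided version in \cite{F}. Counting the chances that a vertex has to retain a particle goes back to the weak stabilisation of Stauffer and Taggi \cite{ST}; see also \cite{JKM,KM}. The analogues of our values of $\rho'(0)$ and $\rho'(1)$ for transient walks on $\mathbb Z^d$ are due to Kaufman and Meisel \cite{KM}. A union bound over the numbers of particles entering a subgraph, as in Lemma \ref{lem:deriv}, appears in \cite{JJM}.

Our arguments use the fact that every vertex disconnects the tree, and they do not settle the following questions.

\textit{\textbf{Open Problem 1.} Prove that $\mu_c$ is differentiable on $\mathbb Z^d$.}

\textit{\textbf{Open Problem 2.} Is $\mu_c$ real analytic on every regular tree?}

\emph{Organisation of the paper.} Section \ref{sec:def} recalls the graphical representation. Section \ref{sec:add} bounds the response of the system to additional particles. Section \ref{sec:chain} contains the first step, Section \ref{sec:key} the second and third steps, and Section \ref{sec:proof} the fourth step and the proofs of the theorems.

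\section*{Notation}
The tree is denoted by $T$, and $b:=d-1\ge2$. We write $\N_0=\{0,1,\dots\}$, $|x|=\dist(o,x)$ and $B_R=\{x\in B:|x|\le R\}$. Every vertex of $B$ has $b$ children, and $b^{R-1}$ vertices of $B$ satisfy $|x|=R$. The constants $c,C>0$ may change from line to line. Unless we say otherwise they depend only on $d$, and $C_k$ depends only on $d$ and $k$. For $\beta:\N_0\to\N_0$ with $\beta(0)=0$, we set
\[
M(\beta):=\sup_{k\ge0}\big(\beta(k)-\tfrac34k\big)\ge0.
\]

\section{Definitions and graphical representation}\label{sec:def}
\subsection{Arrows, traps and odometers}
Fix $\kappa\in[0,\frac12]$ and $\bp=(p_x)\in[0,1]^T$. Each vertex $x$ carries \emph{arrows} $(\theta^{x,j})_{j\ge1}$ and \emph{traps} $(s^{x,j})_{j\ge0}$, all independent. An arrow kills the particle with probability $\kappa$, and otherwise it points to a uniform neighbour of $x$. A trap is a Bernoulli variable of mean $p_x$.

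Let $K\subset T$ and $\eta,u:K\to\N_0$. For $z\in T$, put
\[
I_u(z):=\#\{(y,j):y\in K,\ 1\le j\le u(y),\ \theta^{y,j}=z\}.
\]
If we start from $\eta$ and use $u(y)$ arrows at each $y$, then $x$ holds $\eta(x)+I_u(x)-u(x)$ particles. Using the next arrow at $x$ is \emph{legal} if this number exceeds $s^{x,u(x)}$. We call $u$ \emph{stabilising} if
\begin{equation}\label{eq:stab}
\eta(x)+I_u(x)-u(x)\le s^{x,u(x)}\qquad\text{for all }x\in K.
\end{equation}
The \emph{odometer} $u_{K,\eta}(x)$ is the supremum, over finite legal sequences in $K$, of the number of arrows used at $x$.

For $\kappa=0$ and $p_x\equiv\lambda/(1+\lambda)$, this is the jump odometer of the Diaconis--Fulton representation. Here $s^{x,j}=1$ means that there is at least one sleep instruction between the $j$th and the $(j+1)$th jump instruction at $x$; see \cite[Section 3]{T}. We use the following standard facts \cite{RS,R,T}.

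\begin{lemma}[Least action]\label{lem:LA}
Every stabilising function dominates $u_{K,\eta}$. If $u_{K,\eta}$ is finite everywhere, then it is stabilising.
\end{lemma}

In particular, the odometer increases with $K$ and $\eta$, and it decreases when traps are switched from $0$ to $1$. It is continuous along increasing sequences of sets and configurations. Its restriction to $K'\subset K$ is the odometer of $K'$ for the configuration $\eta$ plus the particles sent to $K'$ from $K\setminus K'$.

\begin{lemma}[Zero-one law]\label{lem:01}
Let $\kappa=0$ and $p_x\equiv\lambda/(1+\lambda)$, and let $\eta$ be i.i.d.\ Poisson of mean $\mu$. Almost surely, $u_{T,\eta}$ is finite everywhere if $\mu<\mu_c(\lambda)$ and infinite everywhere if $\mu>\mu_c(\lambda)$.
\end{lemma}

From now on $\kappa>0$, unless stated otherwise. Initial configurations are independent of the arrows and traps, and they have bounded means. Without traps, the odometer counts the steps of independent killed random walks. Hence all odometers are almost surely finite.

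If $K$ is connected and $z\notin K$ is adjacent to $K$, the \emph{output} of $K$ at $z$ is $A^z_K(\eta):=I_{u_{K,\eta}}(z)$. We abbreviate $A:=A^o_B$.

\subsection{The killed random walk}
The killed walk hits a given vertex at distance $n$ with probability $h^n$, where $h=\frac{1-\kappa}{d}(1+bh^2)$ and $\frac1{2d}\le h\le\frac1b$. The equation can be written as $(1-h)(1-bh)=dh\kappa/(1-\kappa)$. Therefore
\begin{equation}\label{eq:h}
bh\ge\tfrac13,\qquad c\kappa\le1-bh\le C\kappa,\qquad \frac c\kappa\le H=\sum_{x\in B}h^{|x|}\le\frac C\kappa.
\end{equation}
The walk returns to its starting point with probability at most $\frac12$. So the mean number of visits to $y$ from $x$ is at most $2h^{\dist(x,y)}$. We write $G(x,y)$ for the mean number of these visits which occur before the walk leaves $B$.

\section{Properties of the output}\label{sec:add}
In this section $K$ is connected and $z\notin K$ is adjacent to $K$. We say that $\eta$ \emph{covers the traps} if $\eta(y)\ge1$ whenever $p_y>0$.

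\begin{lemma}\label{lem:walk}
Let $x\in K$, and let $a\le h^{\dist(x,z)}$ be the probability that the killed walk from $x$ leaves $K$ at $z$.
\begin{enumerate}
\item[(i)] Adding a particle at $x$ increases $\E A_K^z(\eta)$ by at most $a$, and it increases $\E u_{K,\eta}(y)$ by at most $2h^{\dist(x,y)}$.
\item[(ii)] If $\eta$ covers the traps, then $\big(A^z_K(\eta+(k+1)\delta_x)\big)_{k\ge0}$ has the law of $\big(A^z_K(\eta+k\delta_x)+Y\big)_{k\ge0}$, where $Y$ is an independent Bernoulli variable of mean $a$. In particular, $k\mapsto A^z_K(\eta+k\delta_x)$ has stationary increments.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the new particle follow the arrows, ignoring the traps, until it is killed or leaves $K$. Let $w(y)$ be the number of arrows it uses at $y$. Shift the arrows and traps at each $y$ by $w(y)$. The shifted array has the original law and is independent of the walk. If $u'$ is the odometer of $\eta$ for the shifted array, then $w+u'$ is stabilising for $\eta+\delta_x$. This proves (i).

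If $\eta$ covers the traps, then each step of the walk starts from a vertex which holds at least two particles or has no traps. All the steps are then legal, so $w+u'$ is the odometer. This applies simultaneously to all the configurations $\eta+k\delta_x$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:tail}
Let $y$ be the neighbour of $z$ in $K$, and let $\Delta(k):=A^z_K(\eta+k\delta_y)-A^z_K(\eta)$. Then
\[
\P\big(\Delta(k)\ge\tfrac34k+t\big)\le Ce^{-c(k+t)}\qquad\text{for all }k\in\N_0,\ t\ge0.
\]
Consequently $\P(M(\Delta)\ge t)\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
By conditioning and approximation, we may assume that $\eta$ is deterministic and $K$ is finite. Stabilise $\eta$, which leaves at most one particle per vertex. Then add $k$ particles at $y$ and stabilise again. We consider only this second stage.

Let $n=3+\lfloor(k+t)/10\rfloor$. Put $g(x)=(b^{-\dist(x,z)}-b^{-n})^+$ on $K\cup\{z\}$, and put $g=0$ for particles which are killed or leave $K$ elsewhere. A jump from distance $n$ to $z$ increases $g$ by at most $b^{-n}$ on average. No other jump increases $g$ on average. Hence, if $N$ counts the jumps made from distance $n$, then
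\[
\exp\big(-\tfrac14b^{-n}N\big)\prod_{\text{particles}}\big(1+\tfrac14g(\text{position})\big)
\]
is a supermartingale. Since $K$ has at most $b^{i-1}$ vertices at distance $i$ from $z$, its initial value is at most $e^{(k+n)/8}$. Moreover, $\log(1+\frac14g(z))\ge\log\frac{39}{32}>0.19$. Therefore
\[
\P\big(\Delta(k)\ge\tfrac34k+t,\ N\le b^n\big)\le\exp\Big(\frac14+\frac{k+n}8-0.19\big(\tfrac34k+t\big)\Big)\le Ce^{-(k+t)/200}.
\]
By Lemma \ref{lem:walk}(i), $\E N\le k\cdot b^{n-1}\cdot2b^{-(n-1)}=2k$. Thus $\P(N>b^n)\le2kb^{-n}\le Ce^{-c(k+t)}$. The last claim follows by summing over $k$.
\end{proof}

\section{The effect of the traps at one vertex}\label{sec:chain}
Let $\bp$ have finite support in $B$, and let $\eta$ be a finite configuration which covers the traps. The \emph{deficit}
\[
\D(\bp):=\sum_{y\in B}\eta(y)h^{|y|}-\E A(\eta)
\]
does not depend on the choice of $\eta$, by Lemma \ref{lem:walk}(ii). We now compute its dependence on a single parameter $p_x$.

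\subsection{A Markov chain along a geodesic}
Let $o=x_0,x_1,\dots,x_R=x$ be the geodesic to $x$. An arrow at $x_i$ is \emph{up} if it points to $x_{i-1}$ and \emph{down} if it points to $x_{i+1}$. The children of $x_i$ other than $x_{i+1}$ are its \emph{side children}. At $x_R$ there are no down arrows, and all children are side children.

For a side child $y$ of $x_i$, let $F_y(k)$ be the output at $x_i$ of the subtree rooted at $y$, when $k$ particles are added to $\eta$ at $y$. The increments of $F_y$ are stationary. Hence there is a time-reversed process $\alpha_y$ on $\N_0$ such that, for every $n$,
\[
(\alpha_y(k))_{0\le k\le n}\overset{d}{=}(F_y(n)-F_y(n-k))_{0\le k\le n}.
\]
Since $\alpha_y(k)$ has the law of $F_y(k)-F_y(0)$, Lemma \ref{lem:tail} gives $\P(M(\alpha_y)\ge t)\le Ce^{-ct}$.

Let $\Xi_1,\dots,\Xi_R$ be independent, where $\Xi_i$ consists of the following independent objects:
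\begin{itemize}
\item a sequence of arrows distributed as those at $x_i$;
\item a sequence of traps $(\hat s(j))_{j\ge0}$ distributed as those at $x_i$;
\item a process $\alpha_y$ for each side child $y$ of $x_i$.
\end{itemize}
Let $N^\up(j)$, $N^\dn(j)$ and $N^y(j)$ count the arrows among the first $j$ which are up, are down, and point to $y$. We omit the index $i$ from this notation.

Start from $\beta_0\equiv0$. Given a nondecreasing $\beta_{i-1}:\N_0\to\N_0$ which vanishes at zero, use $\Xi_i$ to define
\begin{align}
V(j)&:=j-\beta_{i-1}(N^\up(j))-\sum_y\alpha_y(N^y(j)),\label{eq:V}\\
\tau(k)&:=\max\big\{j\ge0:V(j)-\hat s(j)\le\min(V-\hat s)+k\big\},\label{eq:tau}\\
\beta_i(k)&:=N^\dn(\tau(k))-N^\dn(\tau(0)).\label{eq:beta}
\end{align}
At the last step, $i=R$, we only use \eqref{eq:V}, and we set
\[
n_x:=\#\{j\ge0:V(j)=\min V\}.
\]
The law of $n_x$ does not depend on $p_x$.

The next lemma shows in particular that these objects are well defined. Let
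\[
\zeta_i:=1+\sum_yM(\alpha_y)+\sup_{j\ge0}\Big(\tfrac43\max\{N^\up(j),N^\dn(j)\}-\tfrac14j-\tfrac34N^\dn(j)\Big),
\]
where the supremum is omitted for $i=R$.

\begin{lemma}\label{lem:drift}
We have $\P(\zeta_i\ge t)\le Ce^{-ct}$. If $M(\beta_{i-1})\le m$, then for all $j\ge0$,
\begin{align}
V(j)-\hat s(j)&\ge\tfrac14j-m-\zeta_i&&(i\le R),\label{eq:d1}\\
V(j)-\hat s(j)&\ge\tfrac43\max\{N^\up(j),N^\dn(j)\}-m-\zeta_i&&(i<R),\label{eq:d2}\\
M(\beta_i)&\le\tfrac34(m+\zeta_i)&&(i<R).\label{eq:d3}
\end{align}
Moreover, $\E n_x\le C$.
\end{lemma}

\begin{proof}
For $i<R$, up and down arrows have the same probability $a\le\frac13$. The expression inside the supremum is the maximum of two random walks with bounded steps and drift $\frac7{12}a-\frac14\le-\frac1{18}$. This gives the tail bound.

By the definition of $M$,
\[
V(j)\ge j-\tfrac34\big(j-N^\dn(j)\big)-m-\sum_yM(\alpha_y),
\]
which implies \eqref{eq:d1} and \eqref{eq:d2}. As $V(0)=0$, we have $\min(V-\hat s)\le0$. So \eqref{eq:d2} at $j=\tau(k)$ gives $\beta_i(k)\le N^\dn(\tau(k))\le\frac34(k+m+\zeta_i)$, which is \eqref{eq:d3}. Iterating, $\E M(\beta_i)\le C$. Finally, \eqref{eq:d1} gives $n_x\le1+4(M(\beta_{R-1})+\zeta_R)$.
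\end{proof}

\subsection{A formula for the deficit}
\begin{proposition}\label{prop:formula}
Let $\bp^x$ be obtained from $\bp$ by setting $p_x=0$. Then
\[
\D(\bp)-\D(\bp^x)=h^{|x|}\,\E\big[1-(1-p_x)^{n_x}\big].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: averaging over the pivotal particle.} Let $a(k)=A(\eta+k\delta_x)$, and let $a'(k)$ be the same output when all traps at $x$ are set to zero. Then $\D(\bp)-\D(\bp^x)=\E[a'(k)-a(k)]$ for every $k$. By \eqref{eq:stab} and Lemma \ref{lem:LA}, $a(k)\le a'(k)\le a(k+1)$. For $t\in\N_0$, let $\mathcal E_t$ be the event that $a(k)\le t<a'(k)$ for some $k$. Then
\[
\sum_{k<n}\big(a'(k)-a(k)\big)=\sum_{t<a(n)}\mathbf 1_{\mathcal E_t}.
\]
Lemma \ref{lem:walk}(ii) shows that $a(n)/n\to h^R$ in $L^1$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\lim_{t\to\infty}\P(\mathcal E_t)=\E\big[1-(1-p_x)^{n_x}\big].
\end{equation}

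\emph{Step 2: a recursion at fixed $t$.} For $1\le i<R$, let $U_i$ be $B$ with the subtree rooted at $x_{i+1}$ removed, and let $U_R=B$. Stabilise $\eta+k\delta_{x_i}$ in $U_i$. Let $a_i(k)$ be the output at $o$ and, for $i<R$, let $Q_i(k)$ be the output at $x_{i+1}$. Put $a_0(k)=k$ and $Q_0\equiv0$. Define
\[
Z_i:=\max\{k:a_i(k)\le t\},\qquad\beta_i^t(k):=Q_i(Z_i)-Q_i(Z_i-k)\quad(0\le k\le Z_i),
\]
with $\max\emptyset=0$. By Lemma \ref{lem:walk}(ii), $Z_i$ is finite, and $Z_i\to\infty$ almost surely as $t\to\infty$. The identities below hold when $a'(0)\le t$, an event whose probability tends to one.

Let $n^\up(j)$, $n^\dn(j)$ and $n^y(j)$ count the arrows of each kind among the first $j$ arrows at $x_i$, and put
\[
W(j):=j-\eta(x_i)-Q_{i-1}(n^\up(j))-\sum_yF_y(n^y(j)).
\]
By Lemma \ref{lem:LA}, the odometer at $x_i$ for $\eta+k\delta_{x_i}$ in $U_i$ is the least $j$ with $W(j)+s^{x_i,j}\ge k$. For this $j$ we have $a_i(k)=a_{i-1}(n^\up(j))$ and $Q_i(k)=n^\dn(j)$. Hence, with $J:=\max\{j:n^\up(j)\le Z_{i-1}\}$,
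\begin{equation}\label{eq:Z}
Z_i=\max_{0\le j\le J}\big(W(j)+s^{x_i,j}\big).
\end{equation}

Now read the arrows and traps at $x_i$ backwards from the index $J$, and read each $F_y$ backwards from $n^y(J)$. Condition on all the variables in $U_{i-1}$. The first $J$ arrows at $x_i$ form $Z_{i-1}+1$ i.i.d.\ blocks separated by up arrows, and each block is a geometric number of i.i.d.\ other arrows. Their law is therefore invariant under reversal. The traps at $x_i$ and the processes $F_y$ are independent of these arrows.

It follows that we can extend the reversed data to a copy of $\Xi_i$ which is independent of $\Xi_1,\dots,\Xi_{i-1}$. Then $V^t(j):=W(J)-W(J-j)$ is given by \eqref{eq:V} with $\beta^t_{i-1}$ in place of $\beta_{i-1}$. By \eqref{eq:Z}, $\beta^t_i$ is obtained from $V^t$ through \eqref{eq:tau} and \eqref{eq:beta}, with $j$ restricted to $[0,J]$. We denote the corresponding function in \eqref{eq:tau} by $\tau^t$.

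\emph{Step 3: the limit.} We claim that for each $i<R$ and each $\ell$, with probability tending to one, $\beta^t_i\le\beta_i$ on $[0,Z_i]$ and $\beta_i^t=\beta_i$ on $[0,\ell]$. This is clear for $i=0$.

Assume that it holds for $i-1$, and fix $\ell'$. With probability tending to one, $V^t\ge V$ on $[0,J]$ and $V^t=V$ on $[0,\ell']$. If in addition $\tau(\ell)\le\ell'$, then $V^t-\hat s$ and $V-\hat s$ have the same minimum. In that case $\tau^t\le\tau$ everywhere and $\tau^t=\tau$ on $[0,\ell]$. The law of $\tau(\ell)$ does not depend on $t$, so letting $\ell'\to\infty$ proves the claim for $i$.

In the same way, at step $R$ the functions $V^t$ and $V$ have the same minimisers with probability tending to one. The event $\mathcal E_t$ occurs exactly when removing the traps at $x$ lowers $Z_R$. By \eqref{eq:Z}, this means that $\hat s(j)=1$ at some minimiser $j$ of $V^t$. Since $\hat s$ is independent of $V$, we obtain \eqref{eq:goal}.
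\end{proof}

\section{The key estimates}\label{sec:key}
Let $\D_R(p):=\D(p\mathbf 1_{B_R})$, so that $\D_0=0$. The normalised contribution of the $R$th layer is
\[
\gamma_R(p):=\frac{\D_R(p)-\D_{R-1}(p)}{b^{R-1}h^R},\qquad R\ge1.
\]
These functions determine $\rho_\kappa$. Indeed, by \eqref{eq:stab}, the output $A(\mathbf 1)$ with traps everywhere lies between the outputs of $\mathbf 1_{B_R}$ and of $\mathbf 1$ with traps only in $B_R$. By Lemma \ref{lem:walk}(ii), these two outputs have means $\sum_{x\in B_R}h^{|x|}-\D_R$ and $H-\D_R$. Letting $R\to\infty$, we get
\begin{equation}\label{eq:convex}
\rho_\kappa=\lim_{R\to\infty}\frac{\D_R}{H}=\sum_{R\ge1}(1-bh)(bh)^{R-1}\gamma_R.
\end{equation}

\subsection{Loss of memory}
\begin{proposition}\label{prop:memory}
For all $p\in[0,1]$, $\kappa\in(0,\frac12]$ and $R\ge1$, we have $|\gamma_{R+1}(p)-\gamma_R(p)|\le Ce^{-cR}$.
\end{proposition}

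\begin{proof}
\emph{Step 1: reduction to a coupling.} Take $\eta=\mathbf 1_{B_R}$ and $p_y=p$ on $B_{R-1}$. Independently for each $y$ with $|y|=R$, let $p_y=p$ with probability $r$ and $p_y=0$ otherwise. Differentiating the averaged deficit in $r$ and using Proposition \ref{prop:formula}, we find
\begin{equation}\label{eq:gamma}
\gamma_R(p)=\int_0^1\E\big[1-(1-p)^{n_{R,r}}\big]\,dr.
\end{equation}
Here $n_{R,r}$ is the variable $n_x$ for a vertex with $|x|=R$, with the random parameters averaged out. The side subtrees are disjoint, so the $\Xi_i$ remain independent after this averaging, and Lemma \ref{lem:drift} still holds.

The law of $\Xi_i$ depends on $i$ and $R$ only through $R-i$. We may therefore realise $n_{R,r}$ and $n_{R+1,r}$ by two chains $(\beta_i)$ and $(\tilde\beta_i)$ which use the same $\Xi_1,\dots,\Xi_R$. The first starts from $\beta_0\equiv0$. The second starts from the result $\tilde\beta_0$ of one additional independent step. It suffices to show that $\P(n_{R,r}\ne n_{R+1,r})\le Ce^{-cR}$.

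\emph{Step 2: the window of agreement grows.} For $0\le i<R$, let
\[
m_i:=\max\{M(\beta_i),M(\tilde\beta_i)\},\qquad\ell_i:=\sup\{\ell\in\N_0:\beta_i=\tilde\beta_i\text{ on }[0,\ell]\}.
\]
Let $1\le i<R$ and $0\le k\le\frac43\ell_{i-1}-m_{i-1}-\zeta_i$. By \eqref{eq:d2}, any $j$ which satisfies $V(j)-\hat s(j)\le k$ in one of the chains has $N^\up(j)\le\ell_{i-1}$, and so $V(j)=\tilde V(j)$. Since both minima in \eqref{eq:tau} are at most zero, they coincide, and $\tau(k)=\tilde\tau(k)$. Thus $\ell_i\ge\frac43\ell_{i-1}-m_{i-1}-\zeta_i-1$. As $\ell_i\ge0$, we may multiply the right side by $\frac78$, and since $\zeta_i\ge1$ we get
\begin{equation}\label{eq:window}
\ell_i\ge\tfrac76\ell_{i-1}-m_{i-1}-2\zeta_i.
\end{equation}

Fix $\varepsilon=\varepsilon(d)>0$ such that $\E e^{8\varepsilon\zeta_i}\le2$ at every step. Put $X_i:=e^{\varepsilon(8m_i-\ell_i)}$, which is zero if $\ell_i=\infty$. By \eqref{eq:d3} and \eqref{eq:window}, $\E X_0\le2$ and
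\begin{equation}\label{eq:X}
X_i\le X_{i-1}\,e^{-\varepsilon(\ell_{i-1}/6+m_{i-1})}\,e^{8\varepsilon\zeta_i}.
\end{equation}
Let $L_0:=\varepsilon^{-1}\log4$. Write $\P'$ and $\E'$ for conditioning on both chains up to step $i-1$. If $\ell_{i-1}/6+m_{i-1}\ge L_0$, then $\E'X_i\le\frac12X_{i-1}$.

\emph{Step 3: creating a window.} Suppose instead that $\ell_{i-1}/6+m_{i-1}<L_0$. Then $X_{i-1}\ge x_*:=e^{-6\varepsilon L_0}$, and \eqref{eq:X} gives $\E'X_i\le C_*:=2e^{8\varepsilon L_0}$. We claim that
\begin{equation}\label{eq:doeblin}
\P'(X_i\le x_*/2)\ge c_*
\end{equation}
for some $c_*=c_*(d)>0$.

Choose $\zeta_*=\zeta_*(d)$ with $\P(\zeta_i\le\zeta_*)\ge\frac12$. Since $d\ge3$, the vertex $x_i$ has a side child. The first $j_*$ arrows of $\Xi_i$ all point to it with probability at least $(2d)^{-j_*}$. Conditioning on this event makes $\zeta_i$ stochastically smaller. If this event occurs and $\zeta_i\le\zeta_*$, then \eqref{eq:d1} gives $\tau(k),\tilde\tau(k)\le j_*$ for all $k\le j_*/4-L_0-\zeta_*$. None of the first $j_*$ arrows is down, so $\beta_i(k)=\tilde\beta_i(k)=0$ for these $k$. Moreover $m_i\le L_0+\zeta_*$. Taking $j_*=j_*(d)$ large proves \eqref{eq:doeblin}.

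\emph{Step 4: conclusion.} Let $\phi(x):=\min\{x,x_*\}+\delta x$, where $\delta:=c_*x_*/(4C_*)$. In the case of Step 3,
\[
\E'\phi(X_i)\le(1-c_*/2)x_*+\delta C_*\le(1-c_*/4)\,\phi(X_{i-1}).
\]
In the other case, $\phi$ being concave and increasing,
\[
\E'\phi(X_i)\le\phi(X_{i-1}/2)\le\Big(1-\frac{\delta}{2(1+\delta)}\Big)\phi(X_{i-1}).
\]
Hence $\E X_{R-1}\le\delta^{-1}\E\phi(X_{R-1})\le Ce^{-cR}$.

At step $R$, all minimisers of $V$ and $\tilde V$ lie in $[0,4(m_{R-1}+\zeta_R)]$ by \eqref{eq:d1}, and $V=\tilde V$ on $[0,\ell_{R-1}]$. Therefore
\[
\P(n_{R,r}\ne n_{R+1,r})\le\P\big(\ell_{R-1}<4(m_{R-1}+\zeta_R)\big)\le\E\big[X_{R-1}e^{4\varepsilon\zeta_R}\big]\le Ce^{-cR}.\qedhere
\]
\end{proof}

\subsection{Higher partial derivatives}
A derivative of order $k$ of $\D_R$ is a sum of about $b^{kR}$ partial derivatives. The next lemma shows that their total is only polynomial in $R$.

\begin{lemma}\label{lem:deriv}
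The function $\D$ is infinitely differentiable on $[0,1]^{B_R}$, and for each $k\ge1$,
\[
\sum_{y_1,\dots,y_k\in B_R}\Big|\frac{\partial^k\D}{\partial p_{y_1}\cdots\partial p_{y_k}}\Big|\le C_kR^{C_k}.
\]
\end{lemma}

\begin{proof}
Take $\eta=\mathbf 1_{B_R}$, and first set all traps with index $j>N$ to zero. The deficit then becomes a polynomial in $\bp$, which converges to $\D$ as $N\to\infty$. By the Arzel\`a--Ascoli theorem, it suffices to bound the derivatives of these polynomials uniformly in large $N$. By Russo's formula, the sum in the statement is at most $\sum_S\E|\nabla_SA|$. Here $S$ runs over the $k$-tuples of distinct trap positions $(y_1,j_1),\dots,(y_k,j_k)$, and $\nabla_S$ is the iterated difference with respect to these $k$ traps.

Let $\bar u$ be the odometer without traps, and let $U:=\max_{B_R}\bar u$. Then $|\nabla_SA|\le2^kU$, and $\nabla_SA=0$ unless all $j_i\le U$. The variable $\bar u(y)$ counts the visits to $y$ of independent walks. So, for $y\in B_R$,
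\[
\E e^{\bar u(y)/2}\le\prod_{x\in B_R}\big(1+Cb^{-\dist(x,y)}\big)\le e^{CR}.
\]
Thus $\P(U\ge t)\le e^{CR-t/2}$. We can choose an integer $L\le C_kR$ such that the event $\{U>L\}$ contributes at most
\[
2^k\,\E\big[U\,(b^R(U+1))^k;\ U>L\big]\le C_k.
\]
On $\{U\le L\}$ the truncation has no effect when $N\ge L$, so we now ignore it.

Fix $S$. Let $\mathcal T$ be the smallest subtree which contains $o,y_1,\dots,y_k$, and let $|\mathcal T|$ be its number of edges. These vertices and the branch points cut $\mathcal T$ into at most $2k$ paths. Consider one such path of length $n\ge2$, from a vertex $y$ down to a vertex $z$. Let $K$ be the component of $T\setminus\{y,z\}$ which contains its interior. Let $F(i,j)$ be the output of $K$ at $y$ when $i$ particles are added next to $y$ and $j$ particles are added next to $z$. We claim that, if $\nabla_SA\ne0$ and $U\le L$, then
\begin{equation}\label{eq:transmit}
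F(i,j+1)>F(i,j)\qquad\text{for some }0\le i,j\le L.
\end{equation}

To see this, pick a trap of $S$ in the subtree rooted at $z$. For some values of the other traps of $S$, switching this trap from $1$ to $0$ strictly increases $A$. Let $u\le u'$ be the two odometers. Let $i$ be the number of particles sent from $y$ to $K$ under $u$, with $i=0$ if $y=o$. Let $j\le j'$ be the numbers sent from $z$ to $K$ under $u$ and $u'$.

Suppose that $F(i,j')=F(i,j)$. Define $w$ to be $u'$ on the subtree rooted at $z$, the odometer with inputs $(i,j')$ on $K$, and $u$ elsewhere. Under $w$, the vertex $y$ receives the same number of particles as under $u$, and $z$ receives no more than under $u'$. Hence $w$ is stabilising when the trap equals $0$, and it has the same output at $o$ as $u$. This contradicts Lemma \ref{lem:LA} and proves \eqref{eq:transmit}.

By Lemma \ref{lem:walk}(i), the event \eqref{eq:transmit} has probability at most $(L+1)^2b^{-(n-1)}$. The sets $K$ of different paths are disjoint, so these events are independent. Therefore
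\[
\P(\nabla_SA\ne0,\ U\le L)\le\big(b(L+1)^2\big)^{2k}\,b^{-|\mathcal T|}.
\]
There are at most $(L+1)^k$ relevant choices of $j_1,\dots,j_k$. To sum over the vertices, add them one at a time. Each new vertex is attached to one of at most $kR$ earlier vertices of the subtree by a path of some length $n\le R$, and there are at most $b^n$ such paths. Hence $\sum_{y_1,\dots,y_k}b^{-|\mathcal T|}\le(kR(R+1))^k$, and the lemma follows.
\end{proof}

\subsection{Uniform smoothness}
\begin{theorem}\label{thm:uniform}
For every $k$, we have $\|\gamma_R\|_{C^k([0,1])}\le C_k$ and $\|\rho_\kappa\|_{C^k([0,1])}\le C_k$, uniformly in $R\ge1$ and $\kappa\in(0,\frac12]$.
\end{theorem}

\begin{proof}
Since $bh\ge\frac13$, Lemma \ref{lem:deriv} gives $\|\gamma_R\|_{C^n}\le C_n4^R$ for every $n$. The base $4$ does not depend on $n$. The Landau--Kolmogorov inequality on $[0,1]$ \cite[Chapter 2]{DL} states that
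\[
\|f\|_{C^k}\le C_n\|f\|_{C^0}^{1-k/n}\|f\|_{C^n}^{k/n}\qquad(k<n).
\]
Apply it to $f=\gamma_{R+1}-\gamma_R$, with $n$ large in terms of $k$ and $d$. Proposition \ref{prop:memory} then gives $\|f\|_{C^k}\le C_ke^{-cR}$. Summing over $R$ proves the first bound. The second follows because \eqref{eq:convex} is a convex combination.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:approx}}\label{sec:proof}
\subsection{Identification of the critical density}
In this subsection $p_x\equiv p=\lambda/(1+\lambda)$, and $\eta_\mu$ is an i.i.d.\ Poisson configuration of mean $\mu$. Let
\[
q(\mu):=\P(A(\eta_\mu)=0).
\]
We first show that, when $q$ is small, an additional particle has almost the effect of a free walk.

\begin{lemma}\label{lem:free}
Let $x\in B$.
\begin{enumerate}
\item[(i)] If $0<q=q(\mu)\le\frac12$, then
\[
\P\big(A(\eta_\mu)=0<A(\eta_\mu+\delta_x)\big)\ge h^{|x|}\big(q-Cq^{3/2}|x|^2\big).
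\]
\item[(ii)] If $q(\mu)\le\kappa^4$ and $\xi=\eta_\mu+\mathbf 1_S$ for a deterministic set $S\subset B$, then
\[
\E A(\xi+\delta_x)-\E A(\xi)\ge h^{|x|}\big(1-C\kappa^6|x|^2\big),
\]
where $C$ may also depend on $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), let $\xi=\eta_\mu$, $\Phi(a)=\min\{a,1\}$ and $\bar q=q$. In case (ii), let $\Phi(a)=a$ and $\bar q=\kappa^4$. Define
\[
\psi(y):=\E\big[\Phi(A(\xi+\delta_y))-\Phi(A(\xi))\big]\quad(y\in B),\qquad\psi(o):=\E\big[\Phi(A(\xi)+1)-\Phi(A(\xi))\big].
\]
Then $0\le\psi\le1$, and $\psi(o)$ equals $q$ in case (i) and $1$ in case (ii).

Let $A^*_y$ be the output of the least stabilising function for $\xi+\delta_y$ which is at least one at $y$. In other words, the first jump from $y$ is forced. Conditioning on the first arrow at $y$, we find
\[
\omega(y):=\E\big[\Phi(A_y^*)-\Phi(A(\xi+\delta_y))\big]=\frac{1-\kappa}{d}\sum_{z\sim y}\psi(z)-\psi(y).
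\]
Since $\psi$ is bounded and $\kappa>0$, it follows that
\begin{equation}\label{eq:green}
\psi(x)=h^{|x|}\psi(o)-\sum_{y\in B}G(x,y)\,\omega(y).
\end{equation}

We now bound $\omega(y)$. The two outputs in its definition agree unless $u_{B,\xi+\delta_y}(y)=0$. On that event $\xi(y)=0$, and every component of $B\setminus\{y\}$ has zero output at $y$. In particular, the subtrees of the $b$ children of $y$ have zero output. This last event has probability at most $q(\mu)^b\le\bar q^2$.

Let $M_y$ be the sum of the variables $M(\Delta)$ of Lemma \ref{lem:tail} over the components of $B\setminus\{y\}$, with outputs taken at $y$. Let $L\ge1$ be an integer, and suppose that $u_{B,\xi+\delta_y}(y)=0$ and $M_y<L/4$. Make $L$ jumps from $y$ and stabilise the components. Fewer than $L$ particles return to $y$, so we obtain a stabilising function. Hence $A_y^*-A(\xi+\delta_y)$ is at most the increase in the output at $o$ of the component containing the parent of $y$, when $L$ particles are added at that parent. If $|y|=1$, it is simply at most $L$. This bound is independent of the subtrees of the children of $y$, and its mean is at most $Lh^{|y|-1}$ by Lemma \ref{lem:walk}(i).

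On the event $\{M_y\ge L/4\}$ we use the Cauchy--Schwarz inequality and Lemma \ref{lem:tail}. Altogether,
\[
\omega(y)\le\bar q^2Lh^{|y|-1}+C\|\Phi(A_y^*)\|_2\,e^{-cL}.
\]
The norm is at most $1$ in case (i). In case (ii) it is at most $C/\kappa$, by comparison with independent walks. Choose $L\le C(|y|+\log(1/\bar q))$ such that $e^{-cL}\le\bar q^2h^{|y|}$. In both cases we get $\omega(y)\le C\bar q^{3/2}|y|h^{|y|}$.

Finally, classify $y$ by the level $i$ of its last common ancestor with $x$, and by its distance $n$ to that ancestor. Since $bh^2\le\frac12$,
\[
\sum_{y\in B}G(x,y)|y|h^{|y|}\le2h^{|x|}\sum_{i=1}^{|x|}\sum_{n\ge0}(i+n)(bh^2)^n\le C|x|^2h^{|x|}.
\]
Inserting these bounds in \eqref{eq:green} proves both claims.
\end{proof}

\begin{proposition}\label{prop:ident}
For every $\lambda\in(0,\infty)$, we have $\rho_\kappa(p)\to\mu_c(\lambda)$ as $\kappa\downarrow0$.
\end{proposition}

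\begin{proof}
The configuration $\mathbf 1$ covers the traps. Adding the particles of $\eta_\mu$ one at a time and using Lemma \ref{lem:walk}(ii), we obtain
\begin{equation}\label{eq:plus}
\E A(\eta_\mu+\mathbf 1)=(\mu+1-\rho_\kappa)H.
\end{equation}
Couple all values of $\kappa$ as follows. Give each arrow of the system with $\kappa=0$ an independent uniform label in $(0,1)$, and let it kill if its label is below $\kappa$. As $\kappa\downarrow0$, the odometers increase to the odometer without killing, because a finite legal sequence involves only finitely many labels.

\emph{Lower bound.} Let $\mu<\mu_c$. By Lemma \ref{lem:01}, $A(\eta_\mu)$ almost surely stays bounded as $\kappa\downarrow0$. It is also dominated by a Poisson variable of mean $\mu H$, so $A(\eta_\mu)/H$ is bounded in $L^2$. Since $H\to\infty$, we get $\E A(\eta_\mu)=o(H)$. By Lemma \ref{lem:walk}(i), $\E A(\eta_\mu+\mathbf 1)\le H+o(H)$. Now \eqref{eq:plus} gives $\liminf\rho_\kappa\ge\mu$.

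\emph{Upper bound.} Let $\mu_c<\mu_1<\mu_2$. If $o$ is initially empty and all $d$ components of $T\setminus\{o\}$ have zero output, then the odometer of $T$ vanishes at $o$. By Lemma \ref{lem:01}, $e^{-\mu_1}q(\mu_1)^d\to0$ as $\kappa\downarrow0$.

We improve this to $q(\mu_2)\le\kappa^4$. Russo's formula for Poisson variables gives, in integrated form,
\[
-\frac{dq}{d\mu}=\sum_{x\in B}\P\big(A(\eta_\mu)=0<A(\eta_\mu+\delta_x)\big).
\]
The passage to infinite volume is justified because the summand is at most $h^{|x|}$. Suppose that $\kappa^4\le q\le c_0$, with $c_0=c_0(d)$ small. By Lemma \ref{lem:free}(i), the summand is at least $\frac12qh^{|x|}$ for $|x|\le cq^{-1/4}$. In this range $|x|\le c/\kappa$, so each layer contributes at least $cq$ by \eqref{eq:h}. Hence
\[
\frac{d}{d\mu}\,q^{1/4}\le-c\qquad\text{as long as }\kappa^4\le q\le c_0.
\]
Since $q$ is nonincreasing and $q(\mu_1)\to0$, we conclude that $q(\mu_2)\le\kappa^4$ for all small $\kappa$.

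Now add the particles of $\mathbf 1$ to $\eta_{\mu_2}$ one at a time. Lemma \ref{lem:free}(ii) and \eqref{eq:h} give
\[
\E A(\eta_{\mu_2}+\mathbf 1)\ge H-C\kappa^6\sum_{x\in B}|x|^2h^{|x|}\ge H-C\kappa^3.
\]
By \eqref{eq:plus}, $\limsup\rho_\kappa\le\mu_2$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:approx}]
By Theorem \ref{thm:uniform}, the family $(\rho_\kappa)$ is precompact in every $C^k([0,1])$. Proposition \ref{prop:ident} determines its limit on $(0,1)$. Hence $\rho_\kappa$ converges in every $C^k([0,1])$ to a smooth function $\rho$, and $\mu_c(\lambda)=\rho(\lambda/(1+\lambda))$. By \eqref{eq:gamma}, $\gamma_R(0)=0$ and $\gamma_R(1)=1$, so $\rho(0)=0$ and $\rho(1)=1$.

It remains to study $\rho'$. The series \eqref{eq:convex} converges in $C^1$. So Proposition \ref{prop:formula} gives
\begin{equation}\label{eq:slope}
\rho_\kappa'(p)=\lim_{R\to\infty}\frac1H\sum_{x\in B_R}h^{|x|}\,\E\big[n_x(1-p)^{n_x-1}\big],
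\end{equation}
where $n_x$ refers to $\bp=p\mathbf 1_{B_R}$. By Lemma \ref{lem:drift} there is $n_0=n_0(d)$ with $\P(n_x\le n_0)\ge\frac12$. Therefore $\rho'(p)\ge\frac12(1-p)^{n_0}$, which is positive for $p<1$.

For the endpoints, suppose that $p_y\in\{0,1\}$ for all $y\ne x$. Put one particle at $x$ and one at each $y\ne x$ with $p_y=1$. Then \eqref{eq:stab} reduces to the condition for a single particle started at $x$, with traps only at $x$. Let $N$ be the number of visits to $x$ of the killed walk from $x$ before it leaves $B$. The particle is trapped with probability $1-\E(1-p_x)^N$. By the Markov property, this lowers the mean output by $h^{|x|}$ times that probability. Comparing with Proposition \ref{prop:formula} for all $p_x$, we see that $n_x$ has the law of $N$, which is geometric with mean $G(x,x)$.

The expectation in \eqref{eq:slope} thus equals $G(x,x)$ at $p=0$ and $1/G(x,x)$ at $p=1$. As $\kappa\downarrow0$ and $|x|\to\infty$, we have $G(x,x)\to b/(b-1)$. Since $H\to\infty$, any fixed finite set of vertices has vanishing weight in \eqref{eq:slope}. We conclude that $\rho'(0)=\frac{d-1}{d-2}$ and $\rho'(1)=\frac{d-2}{d-1}$.
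\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} M. Aizenman and G. Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991).
\bibitem{AFG} A. Asselah, N. Forien and A. Gaudilli\`ere, The critical density for activated random walks is always less than 1. arXiv:2210.04779.
\bibitem{CRS} M. Cabezas, L. T. Rolla and V. Sidoravicius, Non-equilibrium phase transitions: activated random walks at criticality. \emph{J. Stat. Phys.} 155 (2014).
\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}. Springer, 1993.
\bibitem{F} N. Forien, A new proof of superadditivity and of the density conjecture for activated random walks on the line. arXiv:2502.02579.
\bibitem{HJJ} C. Hoffman, T. Johnson and M. Junge, The density conjecture for activated random walk. arXiv:2406.01731.
\bibitem{JJM} T. Johnson, M. Junge and J. Meisel, Stationary activated random walk: regularity, heavy tails, and remixing. arXiv:2609.31843.
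\bibitem{JKM} M. Junge, H. Kaufman and J. Meisel, Mean-field limit for activated random walk on the integer lattice. arXiv:2509.10616.
\bibitem{KM} H. Kaufman and J. Meisel, Asymptotic behavior of the critical density of activated random walk. arXiv:2512.00720.
\bibitem{LL} L. Levine and F. Liang, Exact sampling and fast mixing of activated random walk. \emph{Electron. J. Probab.} 29 (2024).
\bibitem{R} L. T. Rolla, Activated random walks on $\mathbb Z^d$. \emph{Probab. Surv.} 17 (2020).
\bibitem{RS} L. T. Rolla and V. Sidoravicius, Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\mathbb Z$. \emph{Invent. Math.} 188 (2012).
\bibitem{RT} L. T. Rolla and L. Tournier, Non-fixation for biased activated random walks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).
\bibitem{ST} A. Stauffer and L. Taggi, Critical density of activated random walks on transitive graphs. \emph{Ann. Probab.} 46 (2018).
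\bibitem{T} L. Taggi, Essential enhancements in Abelian networks: continuity and uniform strict monotonicity. arXiv:2003.00932.
\end{thebibliography}
\end{document}
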